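\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\eps}{\varepsilon}

\title{Small independent dominating sets in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the order of a smallest independent dominating set in a planar
triangulation of order $n$. We prove the conjectured upper bound
$\frac{n}{3}$, and we show that only the triangle and the octahedron attain
it: all other triangulations have an independent dominating set of order at
most $\frac{25n-12}{76}$. This improves the bound $\frac{3n}{8}$ of Botler,
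Fernandes and Guti\'errez. For triangulations with minimum degree $5$, and for
$4$-connected triangulations other than the octahedron, we obtain
$\frac{9n-4}{28}$.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ \emph{dominates} a vertex $v$ if it
contains $v$ or a neighbor of $v$. It is a \emph{dominating set} if it
dominates all the vertices. The least order of a dominating set is the
\emph{domination number} $\gamma(G)$, and the least order of a dominating set
that is also independent is the \emph{independent domination number} $i(G)$.
Equivalently, $i(G)$ is the order of a smallest maximal independent set. A
\emph{triangulation} is a simple plane graph on at least three vertices whose
faces are all triangles.

The study of domination in triangulations starts with the following theorem.

\begin{theo}[\emph{Matheson and Tarjan~\cite{MT}}]\label{mt}
Every triangulation of order $n$ has a dominating set of order at most
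$\frac{n}{3}$.
\end{theo}

Matheson and Tarjan conjectured that $\frac n3$ can be replaced by $\frac n4$
when $n$ is large. \v{S}pacapan~\cite{Spacapan} obtained $\frac{17n}{53}$ for
$n\ge 7$, and Christiansen et al.~\cite{CRR} obtained $\frac{2n}{7}$ for
$n \ge 11$. We refer to Enami et al.~\cite{EMY} for the links between these
problems and large induced subgraphs of planar graphs.

The dominating sets given by these results need not be independent. Goddard and
Henning~\cite{GH} asked whether every triangulation has three pairwise disjoint
independent dominating sets. A positive answer would imply the following
strengthening of Theorem~\ref{mt}.

\begin{conj}[\emph{Goddard and Henning~\cite{GH}, Botler et al.~\cite{BFG}}]
\label{conj}
Every triangulation of order $n$ has an independent dominating set of order at
most $\frac{n}{3}$.
\end{conj}

The triangle and the octahedron attain this bound. The best earlier result that
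we know of is a consequence of the Four-Color Theorem.

\begin{theo}[\emph{Botler et al.~\cite{BFG}}]\label{bfg}
Every triangulation $G$ of order $n$ satisfies $i(G) \le \frac{3n}{8}$. If $G$
has minimum degree $5$, then $i(G) \le \frac{n}{3}$.
\end{theo}

Botler et al.\ also showed that no constant below $\frac27$ is possible, even
for large $n$. To see this, take a triangulation of order $N \ge 4$ and insert
three vertices in each of its $2N-4$ faces, as on the left of
Figure~\ref{conf}. The new graph has order $n = 7N-12$. An independent set
contains at most one of $a$, $b$ and $c$, and none of these three vertices
dominates $\{x,y,z\}$. Hence an independent dominating set has at least
$2N-4 = \frac{2n-4}{7}$ vertices.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\coordinate (a) at (90:1.7); \coordinate (b) at (210:1.7);
\coordinate (c) at (330:1.7); \coordinate (x) at (270:0.4);
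\coordinate (y) at (30:0.4); \coordinate (z) at (150:0.4);
\draw (a)--(b)--(c)--cycle (x)--(y)--(z)--cycle
      (a)--(y)--(c)--(x)--(b)--(z)--cycle;
\foreach \P in {a,b,c,x,y,z} \fill (\P) circle (1.5pt);
\node[above] at (a) {$a$}; \node[left] at (b) {$b$};
\node[right] at (c) {$c$}; \node[below] at (x) {$x$};
\node[right] at (y) {$y$}; \node[left] at (z) {$z$};
\end{scope}
\begin{scope}[shift={(4.1,0.35)}]
\foreach \k in {30,90,150,210,270,330}
  {\draw (0,0)--(\k:1.2)--(\k+60:1.2); \fill (\k:1.2) circle (1.5pt);}
\draw[dashed] (90:1.2)--(210:1.2)--(330:1.2)--cycle;
\fill (0,0) circle (1.5pt); \node[right] at (0.05,0) {$v$};
\end{scope}
\begin{scope}[shift={(8.3,0.35)}]
\draw (-1.5,0)--(1.5,0);
\foreach \k in {-1.5,-0.5,0.5,1.5}
  {\draw (0,1.2)--(\k,0)--(0,-1.2); \fill (\k,0) circle (1.5pt);}
\draw[dashed] (0,1.2)--(0,-1.2);
\fill (0,1.2) circle (1.5pt); \fill (0,-1.2) circle (1.5pt);
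\node[above] at (0,1.2) {$b$}; \node[below] at (0,-1.2) {$d$};
\node[left] at (-1.5,0) {$v_0$}; \node[right] at (1.5,0) {$v_3$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The three configurations of the proof: an octahedral face $xyz$, a
vertex $v$ of $Q$, and a strip with two vertices. The dashed edges replace the
vertices that are removed.\label{conf}}
\end{figure}

We call a face \emph{octahedral} if its three vertices have degree $4$. Our main
result is a pair of linear bounds in terms of the order and of the number of
such faces (see Section~\ref{proofmain}).

\begin{theo}\label{main}
Let $G$ be a triangulation of order $n$ with $t$ octahedral faces, other than
the triangle and the octahedron. Then
\[
i(G) \le \min\left\{\frac{9n+t-4}{28},\ \frac{16n-t-8}{48}\right\}.
\]
\end{theo}

Adding the inequalities $28\,i(G) \le 9n+t-4$ and $48\,i(G) \le 16n-t-8$
eliminates $t$.

\begin{cor}\label{comain}
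Every triangulation of order $n$, other than the triangle and the octahedron,
has an independent dominating set of order at most $\frac{25n-12}{76}$.
\end{cor}

As $\frac{25}{76} < \frac13$, Conjecture~\ref{conj} is true, it has exactly two
extremal graphs, and $\frac13$ is not the right constant for large $n$. In a
triangulation other than the octahedron, each octahedral face is surrounded by a
separating triangle. Thus the case $t=0$ gives the following corollary.

\begin{cor}\label{comainbis}
Let $G$ be a triangulation of order $n \ge 7$ that is $4$-connected or has no
vertex of degree $4$. Then $i(G) \le \frac{9n-4}{28}$.
\end{cor}

Table~\ref{bounds} compares these bounds with those of Theorem~\ref{bfg}. We do
not determine the best constant for large triangulations, which lies between
$\frac27$ and $\frac{25}{76}$, and we do not answer the question on three
disjoint sets.

\begin{table}[h]
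\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
Triangulations of order $n\ge7$ & Theorem~\ref{bfg} & This paper\\
\hline
All & $\frac{3n}{8}$ & $\frac{25n-12}{76}$\\
$4$-connected & $\frac{3n}{8}$ & $\frac{9n-4}{28}$\\
Minimum degree $5$ & $\frac{n}{3}$ & $\frac{9n-4}{28}$\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on the independent domination number.\label{bounds}}
\end{table}

Following the work of Dross,
Montassier and Pinlou~\cite{DMP} on induced forests, we prove a whole family
of linear bounds at once. Our reductions resemble theirs: they remove vertices of small degree, add edges between
the neighbors so that a solution of the smaller graph can be extended, and end
with a count based on Euler's formula. Our proof uses an idea due to Botler et
al.~\cite{BFG}. They complete each class of a $4$-coloring to an independent
dominating set, and they use planarity to bound the number of added vertices.
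Here we perform the reductions \emph{before} coloring. The new edges force each
removed vertex to see at least three colors. If it sees exactly three, it
receives the fourth one. If it sees all four, it needs no color, and this saving
pays for the vertices added around it.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

A \emph{$d$-vertex} is a vertex of degree $d$, and $d(v)$ denotes the degree of
$v$. In a triangulation on at least four vertices, the neighbors of a vertex $v$
form a cycle around $v$, called the \emph{link} of $v$. Each edge lies on two
faces, and the third vertices of these faces are the \emph{apexes} of the edge.
Two vertices are \emph{opposite} if they are the two apexes of some edge. A
\emph{bipyramid} consists of a cycle and two non-adjacent vertices, each adjacent
to the whole cycle. The only outside result that we use is the Four-Color
Theorem~\cite{AH,RSST}: every loopless planar multigraph has a proper coloring
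with four colors.

Theorem~\ref{main} is a special case of the next statement.

\begin{theo}\label{genmain}
Let $\frac12 \le \eps \le 1$ and $p = 5+2\eps$. If $G$ is a triangulation of
order $n$ with $t$ octahedral faces, other than the triangle and the octahedron,
then
\[
i(G) \le \frac{(p+2)n + (3\eps-2)t - 4}{4p}.
\]
\end{theo}

The values $\eps=1$ and $\eps=\frac12$ give the two bounds of
Theorem~\ref{main}, and $\eps=\frac23$ gives Corollary~\ref{comain}. Neither of
the two bounds implies the other. The first is smaller when $t=0$, and the second
is smaller for the large graphs with $t = \frac{2n-4}{7}$ described in the
introduction.

\bigskip

We fix $\eps$ and $p$, and we suppose that $G$ is a counter-example to
Theorem~\ref{genmain}. We begin by removing its octahedral faces.

\begin{lemm}\label{octa}
Let $xyz$ be an octahedral face of a triangulation $T$ other than the
octahedron. Then the neighbors of $x$, $y$ and $z$ outside this face form a
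triangle $abc$ as in Figure~\ref{conf}, and $a$, $b$ and $c$ have degree at
least $5$.
\end{lemm}

\begin{proof}
Let $a$, $b$ and $c$ be the apexes of $yz$, $zx$ and $xy$ that are not on the
face. The link of $x$ is $yzbc$, so $b$ and $c$ are distinct and adjacent. The
same holds for the other two pairs. Vertex $a$ is adjacent to $b$, $z$, $y$ and
$c$. If it has no other neighbor, then $abc$ is a face and $T$ is the octahedron.
\end{proof}

By Lemma~\ref{octa}, the octahedral faces of $G$ are pairwise disjoint and no
edge joins two of them. Let $H$ be obtained from $G$ by removing all their
vertices. It is a triangulation of order $N = n-3t$. We call \emph{loaded} the
$t$ faces of $H$ from which three vertices were removed. In terms of $N$, the
assumption on $G$ reads
\begin{equation}\label{counter}
i(G) > t + \frac{(p+2)N - (1-\eps)t - 4}{4p}.
\end{equation}

\begin{obs}\label{extend}
Let $D$ be an independent set of $H$. Suppose that each vertex of $H$ not
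dominated by $D$ can be assigned to a loaded face containing it, with at most two
vertices assigned to each face. Then $i(G) \le |D|+t$.

Indeed, consider a loaded face $abc$, with the notation of Figure~\ref{conf}. If
it meets $D$, say in $a$, then no vertex is assigned to it, and we add $x$ to
$D$. Otherwise, we add a vertex of $\{x,y,z\}$ adjacent to all the vertices
assigned to $abc$. The resulting set is independent and dominates $G$.
\end{obs}

\begin{lemm}\label{bipy}
Graph $H$ is neither a triangle nor a bipyramid.
\end{lemm}

\begin{proof}
By~\eqref{counter}, it is enough to find $j$ such that $i(G) \le t+j$ and
\begin{equation}\label{small}
(20+8\eps)j + (1-\eps)t + 4 \le (7+2\eps)N.
\end{equation}
If $H$ is a triangle, then $t=2$, since $G$ is neither the triangle nor the
octahedron. Observation~\ref{extend} applies to $D=\emptyset$, and~\eqref{small}
holds with $j=0$.

Suppose that $H$ is a bipyramid. If $t=0$ and $N \ne 5$, then $N\ge7$. The two
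vertices outside the cycle form an independent dominating set, and~\eqref{small}
holds with $j=2$. If $N=5$, then some vertex dominates $H$. If $t \ge 1$, then
one of the two vertices outside the cycle lies on a loaded face, and the other
one dominates all the remaining vertices. In these last two cases,
Observation~\ref{extend} gives $i(G) \le t+1$. As $t \le 2N-4$ and $N\ge5$,
inequality~\eqref{small} holds with $j=1$.
\end{proof}

From now on, degrees, links and faces refer to $H$. Every triangle of
$4$-vertices is a face: otherwise each of its vertices would have exactly one
neighbor on each side of it, and $H$ would be the bipyramid of order $5$. Graph
$H$ may have octahedral faces of its own. Each of them has a vertex on a loaded
face, since otherwise it would have been an octahedral face of $G$.

We now choose the vertices to be reduced. Let $Q$ be an inclusion-wise maximal
set of $6$-vertices such that no vertex of $Q$ is in a $K_4$, and no two vertices
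of $Q$ are adjacent or opposite. For each $v \in Q$, we choose three alternate
vertices of its link that are not all $4$-vertices, and we call them the
\emph{corners} of $v$. This is possible. Otherwise each vertex of the link would
have a single neighbor besides $v$ and its two neighbors on the link, this
neighbor would be the same for all six, and $H$ would be a bipyramid.

A $4$-vertex is \emph{near} $Q$ if it is adjacent to a vertex of $Q$, or to a
$4$-vertex that is adjacent to a vertex of $Q$. Let $A$ be the set of the
$4$-vertices that are not near $Q$, not in a $K_4$, and not on an octahedral
face. There is no edge between $A$ and $Q$.

The link of a vertex of $A$ does not contain two consecutive $4$-vertices. It
therefore contains two non-consecutive vertices that are not $4$-vertices, and we
choose such a pair as its \emph{poles}. If two vertices of $A$ are adjacent, then
the poles of both are the apexes of the edge between them. As $H$ is not a
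bipyramid, it follows that each component of $H[A]$ is a path $v_1\dots v_k$
whose vertices have the same poles $b$ and $d$. We call it a \emph{strip}. It has
two further neighbors $v_0$ and $v_{k+1}$, its \emph{ends}, such that the link of
$v_j$ is $bv_{j-1}dv_{j+1}$ for $1 \le j \le k$. Poles and ends are outside
$Q \cup A$.

Given a coloring of some vertices of $H$ with the colors $1$, $2$, $3$ and $4$, a
vertex \emph{misses} a color if this color is absent from its closed
neighborhood. A vertex is \emph{full} if it misses no color.

\begin{lemm}\label{color}
There are an independent set $Z \subseteq Q \cup A$ and a proper $4$-coloring of
$H-Z$ with the following properties, where $Z_6 = Z \cap Q$ and $Z_4 = Z \cap A$.
\begin{enumerate}[label=(\alph*)]
\item\label{ca} The vertices of $Q \cup A$ are full, and so are the vertices that
are in a $K_4$.
\item\label{cb} The two poles of a strip have distinct colors. The four neighbors
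of a vertex of $Z_4$ have distinct colors.
\item\label{cc} The three corners of a vertex of $Q$ have distinct colors. If
$v \in Q \setminus Z$, then any three consecutive vertices of the link of $v$
have distinct colors, so all the neighbors of $v$ are full.
\item\label{cd} If a $4$-vertex is neither near $Q$ nor full, then it lies on a
loaded face whose other two vertices are full.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $H^*$ be obtained from $H - (Q \cup A)$ by adding a triangle on the corners
of each vertex of $Q$, and an edge between the poles of each strip. The new edges
can be drawn in the regions left by the removed vertices, so $H^*$ is a loopless
planar multigraph. We take a proper $4$-coloring of $H^*$ and put the removed
vertices back.

Let $v \in Q$. Its corners use three colors. If the fourth color appears on its
link, then we put $v$ in $Z$. Otherwise we give $v$ the fourth color. In that
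case each vertex of the link that is not a corner has the color of the corner
facing it, which proves~\ref{cc}. In both cases $v$ is full.

Let $v_1 \dots v_k$ be a strip. We may assume that its poles have colors $1$ and
$2$, so each of its ends has color $3$ or $4$. We color $v_1,\dots,v_k$ so that
$3$ and $4$ alternate on $v_0v_1\dots v_k$. If $v_k$ gets the color of $v_{k+1}$,
then we uncolor $v_k$ and put it in $Z$. Its four neighbors then have distinct
colors. All the vertices of the strip are full. The set $Z$ is independent, and
every $K_4$ avoids $Q\cup A$ and thus has four colors. This proves~\ref{ca}
and~\ref{cb}.

A $4$-vertex that is neither near $Q$ nor full lies on an octahedral face $xyz$,
by~\ref{ca}, and no vertex of this face is adjacent to $Q$. We recolor every face
of this kind. Let $abc$ be given by Lemma~\ref{octa}. Its vertices are outside
$Q \cup A$, so we may assume that $a$, $b$ and $c$ have colors $1$, $2$ and $3$.
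We may also assume that $x$ is on a loaded face. We give $x$, $y$ and $z$ the
colors $4$, $2$ and $3$ respectively. The coloring is still proper, and the four
neighbors $y$, $z$, $b$ and $c$ of $x$ are full. This proves~\ref{cd}. No
recolored vertex is in $Q \cup A$ or adjacent to $Q \cup A$, so the other
properties are preserved.
\end{proof}

We fix such a set $Z$ and such a coloring. The vertices of $Z$ are full, and two
opposite vertices are never both in $Z_6$.

\begin{lemm}\label{missone}
Every vertex of $H$ misses at most one color.
\end{lemm}

\begin{proof}
Let $u$ be a colored vertex. If some face at $u$ avoids $Z$, then this face has
three colors. Otherwise, let $u'$ be a colored neighbor of $u$. Both apexes of
$uu'$ are in $Z$, so one of them is in $Z_4$. By Lemma~\ref{color}\ref{cb}, the
vertex $u$ and its two neighbors on the link of this apex have three distinct
colors.
\end{proof}

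For each color $c$, let $C_c$ be the set of the vertices with color $c$, and let
$U_c$ be the set of the vertices that miss $c$. We define a subset $W_c$ of $U_c$
as follows. It contains the vertices of $U_c$ that are on no loaded face.
Moreover, for each loaded face whose three vertices are in $U_c$, if some of them
are on no other loaded face, then we put exactly one of those in $W_c$. Let $S_c$
be a maximal independent subset of $W_c$, and let
$S = S_1 \cup S_2 \cup S_3 \cup S_4$. By Lemma~\ref{missone}, this union is
disjoint. Each vertex of $S$ is on at most one loaded face, and such a face has
no full vertex.

\begin{lemm}\label{average}
We have $4\,i(G) \le N - |Z| + |S| + 4t$.
\end{lemm}

\begin{proof}
The set $C_c \cup S_c$ is independent and dominates every vertex outside
$U_c \setminus W_c$. Let us assign the vertices of $U_c \setminus W_c$ to loaded
faces. Each of them is on at least one loaded face. Call a loaded face
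\emph{blocked} if its three vertices are in $U_c\setminus W_c$. If a vertex of
$U_c \setminus W_c$ is on a loaded face that is not blocked, then we assign it to
such a face. These faces receive at most two vertices each.

By the definition of $W_c$, each remaining vertex is on at least two loaded
faces, and these faces are blocked. Any $k$ remaining vertices therefore meet at
least $\frac{2k}{3}$ blocked faces. By Hall's theorem, we can assign the
remaining vertices to blocked faces with at most two vertices per face.

Observation~\ref{extend} now gives $i(G) \le |C_c| + |S_c| + t$, and we sum over
the four colors.
\end{proof}

It remains to bound $|S|-|Z|$. No vertex of $S$ is full. Hence the vertices of
$S$ are colored, are outside $Q \cup A$, and have no neighbor in $Q \setminus Z$.
They are not in a $K_4$, so their degree is at least $4$. The next three lemmas
describe their neighborhoods.

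\begin{lemm}\label{adjacent}
If two vertices of $S$ are adjacent, then both apexes of their edge are in $Z$.
\end{lemm}

\begin{proof}
The two vertices miss different colors, since each $S_c$ is independent. A
colored apex would form with them a face with three colors, and both would miss
the fourth one.
\end{proof}

\begin{lemm}\label{noZ}
Let $s \in S$ have no neighbor in $Z$. Then $d(s)$ is even, and $s$ has no
neighbor in $S$. If $d(s)=6$, then $s$ is opposite to a vertex of $Q$. If
$d(s)=4$, then $s$ is adjacent to a $4$-vertex $s_0$ that is a corner of some
$v \in Z_6$, and $s$ and $v$ are non-consecutive on the link of $s_0$.
\end{lemm}

\begin{proof}
The link of $s$ is properly colored with two colors, so it has even length. By
Lemma~\ref{adjacent}, it contains no vertex of $S$. It contains no vertex of $Q$
either. If $d(s)=6$, then the claim follows from the maximality of $Q$.

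Suppose that $d(s)=4$. Vertex $s$ is not on a loaded face with a full vertex, so
it is near $Q$ by Lemma~\ref{color}\ref{cd}. Thus it is adjacent to a $4$-vertex
$s_0$ that has a neighbor $v \in Q$. Since $s$ and $v$ are not adjacent, the link
of $s_0$ is of the form $sbvd$. The vertices $b$ and $d$ are non-consecutive on
the link of $s$, so they have the same color. They are also the two neighbors of
$s_0$ on the link of $v$. By Lemma~\ref{color}\ref{cc}, we have $v \in Z_6$, and
$s_0$ is a corner of $v$.
\end{proof}

\begin{lemm}\label{degfour}
Let $s \in S$ be a $4$-vertex with a neighbor $v \in Z$. Then $v \in Z_6$, and
$v$ is the only neighbor of $s$ in $Z$. Moreover $s$ has no neighbor in $S$, it
is a corner of $v$, and its two neighbors on the link of $v$ have the same color.
\end{lemm}

\begin{proof}
As in the previous proof, $s$ is near $Q$. Suppose that $v \in Z_4$. Since $v$ is
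not near $Q$, the vertex $s$ is not adjacent to $Q$. So $s$ has a neighbor $s_0$
of degree $4$ that is adjacent to $Q$. In particular $s_0 \notin Q \cup A$, and
$s_0$ is colored. Vertex $s$ is an end of the strip of $v$, and its link is
$vbs_0d$, where $b$ and $d$ are the poles. The four vertices $s$, $s_0$, $b$ and
$d$ have distinct colors, so $s$ is full, a contradiction.

Hence all the neighbors of $s$ in $Z$ belong to $Z_6$. Two of them would be
adjacent or opposite, so $v$ is the only one. By Lemma~\ref{adjacent}, $s$ has no
neighbor in $S$. Its other three neighbors form a path colored with two colors,
so the extremities of this path have the same color. They cannot both be corners
of $v$, and therefore $s$ is a corner of $v$.
\end{proof}

We now give a charge of $1$ to each face of $H$ and a charge of $p$ to each
vertex of $Z$. The other vertices start with no charge. We apply the following
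rules.

\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} Each face gives $1$ to each of its vertices in $S$. If it has two
such vertices, then it takes $1$ from its third vertex, which is in $Z$ by
Lemma~\ref{adjacent}.
\item\label{r2} A vertex of $S$ on a loaded face gives $1-\eps$ to this face.
\item\label{r3} Let $vab$ be a face with $v \in Q$ and with no vertex in $S$, and
let $s$ be the other apex of $ab$. If $s$ is in $S$ and has no neighbor in $Z$,
then the face gives $\eps$ to $s$.
\item\label{r4} A $4$-vertex of $S$ with no neighbor in $Z$ chooses one pair
$(s_0,v)$ as in Lemma~\ref{noZ}, and takes $2-\eps$ from $v$.
\item\label{r5} A vertex $s \in S$ with $d(s) \le 6$ and with a neighbor in $Z$
takes a total of $6+\eps-d(s)$ from its neighbors in $Z$, in equal shares. As an
exception, if $d(s)=6$ and $s$ has a neighbor in $Z_4$, then only its neighbors
in $Z_4$ share this amount.
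\end{enumerate}

\begin{lemm}\label{faces}
Every face ends with a non-negative charge, and every loaded face ends with at
least $1-\eps$.
\end{lemm}

\begin{proof}
A face has at most one vertex in $Q$. So if it has no vertex in $S$, then it
gives at most $\eps$. A face with a vertex in $S$ has charge $0$ after~\ref{r1}
and gives nothing else. If it is loaded, then it receives $1-\eps$ by~\ref{r2}.
\end{proof}

\begin{lemm}\label{Svertices}
Every vertex of $S$ ends with a charge of at least $p$.
\end{lemm}

\begin{proof}
A vertex $s \in S$ gives at most $1-\eps$, and $6+\eps-(1-\eps)=p$. It is thus
enough to show that $s$ receives at least $6+\eps$. It receives $d(s)$
by~\ref{r1}, which suffices if $d(s) \ge 7$. If $d(s) \le 6$ and $s$ has a
neighbor in $Z$, then~\ref{r5} provides the rest.

Otherwise we use Lemma~\ref{noZ}. If $d(s)=6$, then $s$ and some $v \in Q$ are
the apexes of an edge $ab$. None of $v$, $a$ and $b$ is in $S$, so $s$ receives
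$\eps$ by~\ref{r3}. If $d(s)=4$, let $(s_0,v)$ be the pair chosen in~\ref{r4}.
The two faces containing the edge $vs_0$ have no vertex in $S$, and each of them
gives $\eps$ to $s$ by~\ref{r3}. In total $s$ receives
$4+2\eps+(2-\eps) = 6+\eps$.
\end{proof}

Let $v \in Z$. A \emph{block} of $v$ is a maximal set of consecutive vertices of
the link of $v$ that are all in $S$. Its \emph{cost} is the amount that $v$ pays,
by~\ref{r1} and~\ref{r5}, to its vertices and to the faces between them. We
record two consequences of Lemmas~\ref{adjacent} and~\ref{degfour} for a vertex
$s$ of a block.

\begin{enumerate}[label=(\roman*)]
\item\label{one} Suppose that a neighbor $s'$ of $s$ on the link of $v$ is in
$S$. The apex of $ss'$ other than $v$ is in $Z$, and it is in $Z_4$ if
$v \in Z_6$. So $s$ has at least two neighbors in $Z$, one of which is in $Z_4$,
and $d(s) \ge 5$. Hence $v$ pays at most $\max\{\frac{1+\eps}{2},\eps\} \le 1$ to
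$s$.
\item\label{two} Suppose that both neighbors of $s$ on the link of $v$ are in
$S$. The two apexes given by~\ref{one} are distinct, since $d(s) \ge 5$. So $s$
has three pairwise non-adjacent neighbors, and $d(s)\ge6$. If $d(s)=6$, then
these three vertices of $Z$ are pairwise opposite, and at least two of them are
in $Z_4$. Hence $v$ pays nothing to $s$ if $v \in Z_6$, and at most $\frac12$ if
$v \in Z_4$.
\end{enumerate}

\begin{lemm}\label{Zfour}
Every vertex of $Z_4$ ends with a non-negative charge.
\end{lemm}

\begin{proof}
Let $v \in Z_4$. It pays nothing by~\ref{r4}. By Lemma~\ref{degfour}, its
neighbors in $S$ have degree at least $5$, so a block with one vertex costs at
most $1+\eps \le 2$. By~\ref{one} and~\ref{two}, a block with two, three or four
vertices costs at most $1+2$, $2+2+\frac12$ or $4+4\cdot\frac12$ respectively.
Vertex $v$ has at most one block, or else two blocks with one vertex each. It
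therefore pays at most $6 \le p$.
\end{proof}

\begin{lemm}\label{Zsix}
Every vertex of $Z_6$ ends with a non-negative charge.
\end{lemm}

\begin{proof}
Let $v \in Z_6$. If its whole link is in $S$, then $v$ pays $6$ by~\ref{r1} and
nothing by~\ref{r5}, by~\ref{two}. It pays nothing by~\ref{r4}, since the vertex
$s_0$ of that rule is never in $S$. As $6 \le p$, we may assume that each block
of $v$ is a path.

We associate each payment of $v$ with some of the six faces at $v$. A block
\emph{occupies} the faces at $v$ that meet it. A payment by~\ref{r4} to a vertex
$s$ with pair $(s_0,v)$ occupies the two faces containing $vs_0$. These two faces
have no vertex in $S$, and each of them determines $s$. Thus no face is occupied
twice.

Table~\ref{costs} lists the possible payments. For its first line, a block with
$m \ge 2$ vertices costs $m-1$ by~\ref{r1}. Each of its two extremities has a
neighbor in $Z_4$, so it takes nothing from $v$ if its degree is at least $6$,
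and at most $\frac{1+\eps}{2}$ if its degree is $5$. Its other vertices take
nothing by~\ref{two}. The remaining lines follow directly from the rules.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Payment & Faces occupied & Cost at most\\
\hline
Block with $m \ge 2$ vertices & $m+1$ & $m+\eps$\\
Block with one vertex, of degree at least $5$ & $2$ & $1+\eps$\\
Rule~\ref{r4} & $2$ & $2-\eps$\\
Block with one vertex, of degree $4$ & $2$ & $2+\eps$\\
\hline
\end{tabular}
\end{center}
\caption{The payments of a vertex of $Z_6$.\label{costs}}
\end{table}

Since $\eps \ge \frac12$, a payment of one of the first three kinds that occupies
$f$ faces costs at most $f-(1-\eps)$. Let $q$ be the number of payments of the
fourth kind. By Lemma~\ref{degfour}, each of them goes to a corner of $v$ of
degree $4$, so $q \le 2$ by the choice of the corners.

\begin{itemize}
\item Suppose that $q=0$. Then $v$ pays at most $6 \le p$.

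\item Suppose that $q=1$. The other payments occupy at most four faces, so they
cost at most $3+\eps$ altogether. Then $v$ pays at most $5+2\eps = p$.

\item Suppose that $q=2$, and let $u$ be the third corner of $v$. By
Lemma~\ref{degfour}, the three vertices of the link that are not corners have the
same color and are not in $S$. Since $d(u) \ne 4$, the vertex $v$ pays nothing
by~\ref{r4}, and only $u$ can take some further charge from $v$.

Assume that $u \in S$, that $d(u)=5$, and that $v$ is the only neighbor of $u$ in
$Z$. The other four neighbors of $u$ then form a path colored with two colors, so
the extremities of this path have distinct colors. This is impossible, as they
are the neighbors of $u$ on the link of $v$. Hence $u$ takes at most
$\max\{\frac{1+\eps}{2},\eps\} \le 1$ from $v$, and $v$ pays at most
$2(2+\eps)+1 = p$.\qedhere
\end{itemize}
\end{proof}

By Euler's formula, $H$ has $2N-4$ faces, so the total charge is $2N-4+p|Z|$.
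Lemmas~\ref{faces}--\ref{Zsix} give
\[
2N-4+p|Z| \ \ge\ p|S| + (1-\eps)t .
\]
Together with Lemma~\ref{average}, this yields
\begin{eqnarray*}
4\,i(G) & \le & 4t + N + |S| - |Z| \\
& \le & 4t + N + \frac{2N-4-(1-\eps)t}{p}\\
& = & 4t + \frac{(p+2)N-(1-\eps)t-4}{p}.
\end{eqnarray*}
This contradicts~\eqref{counter}, and Theorem~\ref{genmain} is proved.

\begin{thebibliography}{9}

\bibitem{AH}
K.~Appel and W.~Haken.
\newblock Every planar map is four colorable.
\newblock {\em Bulletin of the American Mathematical Society}, 82:711--712, 1976.

\bibitem{BFG}
F.~Botler, C.~G. Fernandes, and J.~Guti\'errez.
\newblock Independent dominating sets in planar triangulations.
\newblock {\em Electronic Journal of Combinatorics}, 31(2), 2024.

\bibitem{CRR}
A.~B.~G. Christiansen, E.~Rotenberg, and D.~Rutschmann.
\newblock Triangulations admit dominating sets of size $2n/7$.
\newblock In {\em Proceedings of the ACM--SIAM Symposium on Discrete
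Algorithms}, 2024.

\bibitem{DMP}
F.~Dross, M.~Montassier, and A.~Pinlou.
\newblock Large induced forests in planar graphs with girth 4 or 5.
\newblock arXiv:1409.1348, 2014.

\bibitem{EMY}
K.~Enami, N.~Matsumoto, and T.~Yashima.
\newblock Contributions to conjectures on planar graphs: induced subgraphs,
treewidth, and dominating sets.
\newblock arXiv:2506.10471, 2025.

\bibitem{GH}
W.~Goddard and M.~A. Henning.
\newblock Independent domination, colorings and the fractional idomatic number
of a graph.
\newblock {\em Applied Mathematics and Computation}, 382:125340, 2020.

\bibitem{MT}
L.~R. Matheson and R.~E. Tarjan.
\newblock Dominating sets in planar graphs.
\newblock {\em European Journal of Combinatorics}, 17:565--568, 1996.

\bibitem{RSST}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas.
\newblock The four-colour theorem.
\newblock {\em Journal of Combinatorial Theory, Series B}, 70:2--44, 1997.

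\bibitem{Spacapan}
S.~\v{S}pacapan.
\newblock The domination number of plane triangulations.
\newblock {\em Journal of Combinatorial Theory, Series B}, 143:42--64, 2020.

\end{thebibliography}

\end{document}
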